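# Three-loop Yukawa-induced running of the Higgs-gluon coupling in SMEFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the three-loop mixing of the class 3, 5 and 7 operators of the Warsaw basis into the Higgs-gluon operator of the Standard Model Effective Field Theory. The result contains the full dependence on the strong coupling, the top and bottom Yukawa couplings and the Higgs quartic coupling. We also show that, to all orders in $\alpha_s$, the QCD corrections to the two-loop mixing form a universal factor fixed by the Standard Model beta function, and we give this factor through four loops. For vanishing electroweak gauge couplings, $(H^\dagger H)^3$ first mixes into the Higgs-gluon operator at four loops, and we obtain that entry too. At the top mass, the three-loop QCD correction of $17\%$ is largely cancelled by the Yukawa and quartic terms.

## 1 Introduction

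If new particles are much heavier than the electroweak scale, their effects can be described by the Standard Model Effective Field Theory (SMEFT). Its dimension-six Wilson coefficients (WCs), usually given in the Warsaw basis [1], must be evolved from the matching scale to the scale of each measurement. The one-loop renormalisation group equations (RGEs) were obtained in Refs. [2].

Higher orders are especially relevant for $\mathcal O_{HG}=(H^\dagger H)G^A_{\mu\nu}G^{A\mu\nu}$. This operator contributes to gluon fusion at tree level and competes with a loop amplitude of the Standard Model (SM). The operators that weakly coupled models generate at tree level [3] do not mix into it at one loop, so their two-loop mixing is a leading-order effect.

That mixing was computed for four-quark operators in Ref. [4] and for class 5 in Ref. [5]. Di Noi, Erdelyi and Gröber [6] added classes 3 and 7. Born, Fuentes-Martín and Thomsen [7] have since obtained the complete two-loop RGEs of the baryon-number-conserving dimension-six SMEFT. In fits that use them, $\mathcal C_{HG}$ is among the coefficients most affected [8]. We know of no three-loop result for the mixing of classes 3, 5 and 7 into $\mathcal O_{HG}$. The mixing of $\mathcal O_H=(H^\dagger H)^3$ is known to vanish through two loops [9].

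Here we obtain three results, all for vanishing electroweak gauge couplings:

1. the complete three-loop mixing of classes 3, 5 and 7 into $\mathcal O_{HG}$, for the third quark family;
2. an all-order formula for the QCD corrections to their two-loop mixing, explicit through four loops;
3. the leading, four-loop, mixing of $\mathcal O_H$.

We do not treat insertions of four-fermion operators or of operators containing field strengths.

We use a constant Higgs background, as in the Higgs low-energy theorems [10], together with the covariant expansion in field space [11]. Part of the answer then follows from published gauge beta functions [12–14]. The rest consists of three graphs, which we evaluate analytically with external-field methods [15] and a large-momentum expansion [16].

Sec. 2 fixes the notation. Sec. 3 contains the derivation and ends with the result. Sec. 4 discusses the size of the corrections, and Sec. 5 concludes. The three-loop integrals are computed in App. A.

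## 2 Notation

We write $\mathcal L=\mathcal L_{\rm SM}+\sum_i\mathcal C_i\mathcal O_i$, with the conventions of Refs. [2, 6]. We set $\rho=H^\dagger H$, and the quartic potential is $\lambda\rho^2$. Only the Yukawa couplings $Y_t$ and $Y_b$ are kept, and they are made real by rephasing $t_R$ and $b_R$. The operators are

$$
\begin{aligned}
&\mathcal O_H=\rho^3,\qquad \mathcal O_{H\Box}=\rho\Box\rho,\qquad \mathcal O_{HD}=|H^\dagger D_\mu H|^2,\\
&\mathcal O_{tH}=\rho\,\bar Q_L\tilde Ht_R,\qquad \mathcal O_{bH}=\rho\,\bar Q_LHb_R,\\
&\mathcal O^{(1)}_{HQ}=(iH^\dagger\overleftrightarrow D_\mu H)(\bar Q_L\gamma^\mu Q_L),\qquad
\mathcal O^{(3)}_{HQ}=(iH^\dagger\overleftrightarrow D{}^I_\mu H)(\bar Q_L\gamma^\mu\tau^IQ_L),\\
&\mathcal O_{Hq}=(iH^\dagger\overleftrightarrow D_\mu H)(\bar q_R\gamma^\mu q_R)\quad(q=t,b),\qquad
\mathcal O_{Htb}=(i\tilde H^\dagger D_\mu H)(\bar t_R\gamma^\mu b_R).
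\end{aligned}\tag{2.1}
$$

Hermitian conjugates are added where needed, and $\mathcal C_{\rm kin}=\mathcal C_{H\Box}-\mathcal C_{HD}/4$. We work to first order in the WCs, in the $\overline{\rm MS}$ scheme with $d=4-2\epsilon$ and an anticommuting $\gamma_5$. The quantities to be computed are the $\gamma^{(L)}$ in

$$
\mu\frac{d\mathcal C_{HG}}{d\mu}\supset g_s^2\sum_L\frac{\gamma^{(L)}}{(16\pi^2)^L}.\tag{2.2}
$$

Introduce four real fields by $\Phi=(\tilde H,H)=\phi_ie_i/\sqrt2$, where $e_i=(1,i\tau^I)$. Then $\rho=\phi^2/2$. Define

$$
\eta_{ij}=\tfrac12(e_ie_j^\dagger-e_je_i^\dagger),\qquad
\bar\eta_{ij}=\tfrac12(e_i^\dagger e_j-e_j^\dagger e_i),\qquad
\theta_{ij}={\rm tr}(\tau^3\bar\eta_{ij}).\tag{2.3}
$$

With $\psi=(Q_L;t_R,b_R)$ and $\mathcal G=g_sG$, the relevant Lagrangian is

$$
\mathcal L=-\frac{1-4\rho\,\mathcal C_{HG}}{4g_s^2}\,\mathcal G^2+\tfrac12h_{ij}\partial_\mu\phi_i\partial^\mu\phi_j-U
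+\bar\psi\,i\gamma^\mu(D_\mu+\omega_i\partial_\mu\phi_i)\psi-\bar\psi m\psi .\tag{2.4}
$$

The potential $U$ contains $-\mathcal C_H\rho^3$. Class 5 enters the mass matrix and class 3 the metric:

$$
m=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix},\qquad M=\Phi\,{\rm diag}(Y_t-\rho\,\mathcal C_{tH},\,Y_b-\rho\,\mathcal C_{bH}),
$$

$$
h_{ij}=\delta_{ij}-2\mathcal C_{\rm kin}\phi_i\phi_j+\tfrac12\mathcal C_{HD}\tilde\phi_i\tilde\phi_j .\tag{2.5}
$$

Here $\tilde\phi$ is defined by $2H^\dagger\partial_\mu H=(\phi_i+i\tilde\phi_i)\partial_\mu\phi_i$. Class 7 gives the anti-Hermitian connection $\omega_j=\frac12\phi_i\Omega_{ij}$, with $\Omega={\rm diag}(\Omega^L,\Omega^R)$ and

$$
\Omega^L_{ij}=-\mathcal C^{(1)}_{HQ}\theta_{ij}-2\mathcal C^{(3)}_{HQ}\eta_{ij},\qquad
\Omega^R_{ij}=\begin{pmatrix}-\mathcal C_{Ht}\theta_{ij}&\mathcal C_{Htb}(\bar\eta_{ij})_{tb}\\ \mathcal C^*_{Htb}(\bar\eta_{ij})_{bt}&-\mathcal C_{Hb}\theta_{ij}\end{pmatrix}.\tag{2.6}
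$$

The symbol ${\rm Tr}$ denotes the trace over the four components of $\psi$, without spin or colour.

## 3 Computation and result

### 3.1 Expansion around a constant Higgs field

We set the renormalised $\mathcal C_{HG}$ to zero and expand around a constant $\phi$. The fluctuation $\xi_i$ is taken in orthonormal Riemann normal coordinates, and the quarks are rotated to the radial gauge for $\omega$ [11]. The Euclidean Lagrangian becomes

$$
\begin{aligned}
\mathcal L_E={}&\frac{\mathcal G^2}{4g_s^2}+\tfrac12(\partial\xi)^2-\tfrac16R_{ikjl}\xi_k\xi_l\,\partial_\mu\xi_i\partial_\mu\xi_j+\sum_n\frac{U_{i_1\dots i_n}}{n!}\xi_{i_1}\cdots\xi_{i_n}\\
&+\bar\psi\left[\mathcal D+m+y_i\xi_i+\tfrac12w_{ij}\xi_i\xi_j+\tfrac16u_{ijk}\xi_i\xi_j\xi_k+\tfrac12\Omega_{ij}\gamma_\mu\xi_i\partial_\mu\xi_j\right]\psi .
\end{aligned}\tag{3.1}
$$

Here $\mathcal D=\gamma_\mu D_\mu$. The couplings $y,w,u$ are the symmetrised covariant derivatives of $m$, with $\nabla_im=\partial_im+[\omega_i,m]$. The non-renormalisable vertices are $w,u,\Omega,R$ and the fifth and sixth derivatives of $U$. Each is of first order in the WCs.

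We omit the factor $1/(16\pi^2)$ per loop from now on. Suppose that the $L$-loop one-particle-irreducible (1PI) vacuum energy, with subdivergences subtracted, has the simple pole $V^{(L)}\mathcal G^2/(12\epsilon)$. The beta function of the coefficient of $\mathcal G^2/4$ is $2L$ times the simple pole of its counterterm. Calling it $b^{(L)}$, we have

$$
b^{(L)}=-\frac{2L}{3}V^{(L)},\qquad \delta b^{(L)}=-4\rho\,\gamma^{(L)},\tag{3.2}
$$

where $\delta$ selects the part linear in $\rho$.

The change of variables leading to (3.1) does not alter $b$. It adds terms $\Delta\chi\,\delta S/\delta\chi$ to the action, with $\Delta\xi$ at most cubic in $\xi$ and $\Delta\psi$ linear in $\psi$. Such insertions are renormalised by using the bare action and the renormalised composite operators $\Delta\chi$ [17]. The renormalised $\Delta\psi$ still contains a quark field. The renormalised $\Delta\xi$ and $\delta S/\delta\xi$ are colour singlets of dimension at most three. Hence no pure $\mathcal G^2$ counterterm arises. Likewise, removing redundant dimension-six operators does not generate $\mathcal O_{HG}$ [1, 6].

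We also use the following result of Ref. [18]. If a graph factorises at a vertex, its counterterm is the product of those of its factors, up to sign, and so has no simple pole. Contractions between factors produce no powers of $d$ here, because each factor is either a Lorentz scalar or a vanishing vector.

From the SM we need the following terms [12–14], for six quark flavours:

$$
\begin{aligned}
\frac{\mu}{g_s^3}\frac{dg_s}{d\mu}\supset{}&-\frac{2(Y_t^2+Y_b^2)}{(16\pi^2)^2}\,\mathcal R(a_s)
+\frac{\frac92(Y_t^4+Y_b^4)-3Y_t^2Y_b^2+\frac72N_c(Y_t^2+Y_b^2)^2}{(16\pi^2)^3}\\
&+\frac{36\lambda^2Y_t^2-30\lambda Y_t^4}{(16\pi^2)^4},
\end{aligned}\tag{3.3}
$$

$$
\mathcal R(a_s)=1+20\,a_s+\left(\frac{6709}{18}-136\,\zeta_3\right)a_s^2+O(a_s^3),\qquad a_s=\frac{g_s^2}{16\pi^2}.\tag{3.4}
$$

The last line of (3.3) is quoted for $Y_b=0$. The four-loop term that is sensitive to the treatment of $\gamma_5$ is not among these.

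### 3.2 QCD corrections to all orders

Consider the terms that are independent of $\lambda$ and of total degree two in $Y_q$ and $\mathcal C_{qH}$, at any order in $g_s$. We may set $U=0$, and each of $m,y,w,u$ has degree one.

The counterterm is a dimensionless polynomial in the parameters of (3.1). The only candidates are therefore $y^2$, $wm$, $\Omega m^2$ and $Rm^2$. In the last three cases only one vertex has scalar legs. These legs close into massless tadpoles, which vanish.

Only graphs of the renormalisable theory remain. Their flavour factor is $\mathcal Y={\rm Tr}(y_iy_i)$, which equals $4(Y_t^2+Y_b^2)$ in the SM. Comparison with (3.3) gives

$$
\sum_L\frac{b^{(L)}}{(16\pi^2)^L}\bigg|_{\text{degree 2}}=\frac{\mathcal R(a_s)}{(16\pi^2)^2}\,\mathcal Y(\phi).\tag{3.5}
$$

To evaluate $\mathcal Y$, define

$$
a={\rm diag}(Y_t,Y_b)/\sqrt2,\qquad n=a^2,\qquad n_\pm=n_t\pm n_b .
$$

In the SM the upper right block of $y_i$ is $e_ia$. The WCs shift it by

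$$
-\tfrac12(h_{ij}-\delta_{ij})e_ja-\tfrac1{\sqrt2}(\rho\,e_i+\phi_i\phi_je_j)\,{\rm diag}(\mathcal C_{tH},\mathcal C_{bH})+\omega_i^LM-M\omega^R_i .\tag{3.6}
$$

Split $\mathcal Y=\mathcal Y_t+\mathcal Y_b$ according to the column of this block. Inserting (2.5) and (2.6) gives $\delta\mathcal Y_q=-4\rho X_q$, where

$$
\begin{aligned}
X_q&=J_q+3Y_q\,{\rm Re}\,\mathcal C_{qH}-Y_q^2\left(\mathcal C_{H\Box}-\tfrac12\mathcal C_{HD}\right),\\
J_t&=Y_t^2\left(\mathcal C^{(1)}_{HQ}-3\mathcal C^{(3)}_{HQ}-\mathcal C_{Ht}\right)+Y_tY_b\,{\rm Re}\,\mathcal C_{Htb},\\
J_b&=Y_b^2\left(\mathcal C_{Hb}-\mathcal C^{(1)}_{HQ}-3\mathcal C^{(3)}_{HQ}\right)+Y_tY_b\,{\rm Re}\,\mathcal C_{Htb}.
\end{aligned}\tag{3.7}
$$

Thus $\gamma^{(2)}=X_t+X_b$. This reproduces all nine class 3, 5 and 7 entries of Ref. [6]. By (3.5), their QCD corrections are the common factor $\mathcal R(a_s)$, to all orders.

### 3.3 The remaining three-loop graphs

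**Renormalisable vertices.** Without gluon exchange, the non-factorisable graphs give three invariants. Their SM values follow from two identities: $y_jy_j={\rm diag}(2n_+,4n)$, and the upper right block of $y_jy_iy_j$ is $-2e_i(n_+-n)a$. One finds

$$
\begin{aligned}
{\rm Tr}(y_iy_iy_jy_j)&=6(Y_t^4+Y_b^4)+4Y_t^2Y_b^2,\\
{\rm Tr}(y_iy_jy_iy_j)&=-8Y_t^2Y_b^2,\qquad {\rm Tr}(y_iy_j)=2n_+\delta_{ij}.
\end{aligned}
$$

Equation (3.3) then fixes the three coefficients:

$$
b^{(3)}_y=-\tfrac32{\rm Tr}(y_iy_iy_jy_j)-\tfrac32{\rm Tr}(y_iy_jy_iy_j)-\tfrac74N_c{\rm Tr}(y_iy_j){\rm Tr}(y_iy_j).\tag{3.8}
$$

**One non-renormalisable vertex.** In a three-loop vacuum graph the vertex valences $k$ satisfy $\sum(k-2)=4$. A vertex with five or six legs must therefore be contracted with itself, and the graph factorises.

A non-factorisable graph with two quartic vertices joins all four legs of one to the other. The only renormalisable quartic vertex with scalar legs is purely scalar, so this graph contains no quarks and does not depend on $\mathcal G$.

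This leaves one quartic and two cubic vertices. In a non-factorisable 1PI graph, each cubic vertex is joined to the quartic one by two lines and to the other cubic vertex by one line. We call the latter the middle line. An $R$ vertex again gives no quarks, so three possibilities remain:

- a $w$ vertex and two Yukawa vertices;
- an $\Omega$ vertex and two Yukawa vertices;
- a $w$ vertex, one Yukawa vertex and $U_{ijk}$.

The analogue of the last graph with $\Omega$ vanishes, since $\Omega_{ij}U_{ijk}=0$.

Each of the three graphs has a single quark loop, whose $\gamma_5$-odd part can contribute only to $G\tilde G$. We may use a constant abelian field $F_{\mu\nu}$. The chiral Dirac trace gives $2$ and the colour trace gives $1/2$. We therefore normalise the Dirac trace to one and identify $F^2$ with $\mathcal G^2$.

Diagonalise $m$ and the scalar mass matrix $U_{ij}$, whose eigenvalues we call $\kappa$. Let $S=(\mathcal D+m)^{-1}$, let $P$ be the scalar propagator, and define the bubble $\Sigma(x,x')=S(x,x')P(x-x')$. The two bubbles have masses $(m_1,\kappa_1)$ and $(m_3,\kappa_3)$, and the middle quark has mass $m_2$. We write ${\rm Sp}$ for the operator trace per unit volume.

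Expanding the quark determinant gives

$$
\begin{aligned}
V_w&=-(w_{ij})_{31}(y_i)_{12}(y_j)_{23}\;{\rm Sp}[\Sigma S\Sigma],\\
V_\Omega&=(\Omega_{ij})_{31}(y_i)_{12}(y_j)_{23}\;{\rm Sp}\!\left[\left(\mathcal D+\tfrac{m_1+m_3}2\right)\Sigma S\Sigma\right]+\text{terms}\propto P(0),\\
V_U&=-\tfrac12U_{ijk}{\rm Tr}(w_{ij}y_k)\int_p\Pi(p)\,\Pi_s(p)\,P(p).
\end{aligned}\tag{3.9}
$$

Here $\Pi$ and $\Pi_s$ are the two-quark and two-scalar bubbles. Their masses do not affect the $F^2$ pole. For $V_\Omega$ we used the Dirac equation in the form

$$
(\gamma_\mu\partial_\mu P)\,S=(\mathcal D+m)\Sigma-P(0),
$$

together with its mirror image.

App. A shows that the terms with $P(0)$ give no simple pole. It also shows that, in units of $F^2/(12\epsilon)$, the subtracted simple poles are

$$
\begin{aligned}
{\rm Sp}[\Sigma S\Sigma]&\to(m_1+m_3)t_{10}-m_2t_{00},\qquad\qquad \int_p\Pi\,\Pi_sP\to t_U,\\
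{\rm Sp}[\mathcal D\Sigma S\Sigma]&\to m_2^2t_{00}-m_2(m_1+m_3)t_{10}+m_1m_3t_{11}+(m_1^2+m_3^2)t_{20}+(\kappa_1+\kappa_3)t_{\kappa0},
\end{aligned}\tag{3.10}
$$

with

$$
t_{00}=\tfrac32,\quad t_{10}=-\tfrac32,\quad t_{11}=0,\quad t_{20}=\tfrac76,\quad t_{\kappa0}=\tfrac14,\quad t_U=-\tfrac74 .\tag{3.11}
$$

Restoring the matrices and using $b^{(3)}=-2V^{(3)}$, we find

$$
b^{(3)}_w=-3\,{\rm Tr}\left[w_{ij}(my_iy_j+y_imy_j+y_iy_jm)\right]-\tfrac74U_{ijk}{\rm Tr}(w_{ij}y_k),\tag{3.12}
$$

$$
\begin{aligned}
b^{(3)}_\Omega={}&-2\,{\rm Tr}\Big\{\Omega_{ij}\Big[\tfrac32y_im^2y_j+\tfrac34(my_imy_j+y_imy_jm)-\tfrac32my_iy_jm\\
&\qquad\qquad+\tfrac5{12}(m^2y_iy_j+y_iy_jm^2)\Big]\Big\}-\tfrac12U_{ik}{\rm Tr}\left(\Omega_{ij}[y_k,y_j]\right).
\end{aligned}\tag{3.13}
$$

Equations (3.5), (3.8), (3.12) and (3.13) hold for any number of quark families.

### 3.4 Evaluation in the Warsaw basis

**The term $b_y^{(3)}$.** Let $q'$ be the isospin partner of $q$. By the identities above (3.8), the three invariants vary by $\sum_q\delta\mathcal Y_q$ with weights $2n_++4n_q$, $-4n_{q'}$ and $4n_+$, respectively. For $N_c=3$,

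$$
\delta b^{(3)}_y=-\sum_q(15Y_q^2+9Y_{q'}^2)\,\delta\mathcal Y_q .\tag{3.14}
$$

**The term $b_w^{(3)}$.** Let $N_{ijk}=\delta_{ij}\phi_k+\delta_{ik}\phi_j+\delta_{jk}\phi_i$. In the SM, $U_{ijk}=2\lambda N_{ijk}$. For any real vector $x$, the upper right block of $(x_iy_i)^3$ is $x^2x_ie_i\,na$. Both parts of (3.12) therefore involve the same contraction:

$$
b^{(3)}_w=-\tfrac12\sum_q(3Y_q^2+7\lambda)W_q,\qquad W_q=N_{ijk}{\rm Tr}(w_{ij}y_k)\big|_{\text{column }q}.\tag{3.15}
$$

The three classes contribute as follows.

- For class 5, column $q$ of $w_{ij}$ is that of $-\mathcal C_{qH}N_{ijk}e_k/\sqrt2$, and $N_{ijk}N_{ijk}=36\rho$.
- For class 3, $w_{ij}=-\Gamma_{kij}y_k$, with Christoffel symbol
$$\Gamma_{kij}=-2\mathcal C_{\rm kin}\phi_k\delta_{ij}+\tfrac12\mathcal C_{HD}(\tilde\phi_i\partial_j\tilde\phi_k+\tilde\phi_j\partial_i\tilde\phi_k).$$
This gives $N_{ijk}\Gamma_{kij}=-24\rho\,\mathcal C_{\rm kin}$.
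- For class 7, $w_{ij}=[\omega_i,y_j]+[\omega_j,y_i]$, which does not contribute. The $\omega^L$ term is the real part of the trace of an anti-Hermitian times a Hermitian matrix. The $\omega^R$ term is proportional to $\phi_i\omega_i=0$.

Hence

$$
W_q=\rho\left(24Y_q^2\,\mathcal C_{\rm kin}-36Y_q\,{\rm Re}\,\mathcal C_{qH}\right).\tag{3.16}
$$

**The term $b_\Omega^{(3)}$.** By $SU(2)_L$ invariance, the symmetric part of ${\rm Tr}(\Omega_{ij}[y_k,y_j])$ is proportional to $\delta_{ik}$. Contracted with $\phi_i\phi_k$, it equals the class 7 part of $\delta\mathcal Y$. It is therefore $-2(J_t+J_b)\delta_{ik}$. Since $\delta U_{ii}=12\lambda\rho$, the last term of (3.13) contributes $-3\lambda(J_t+J_b)$ to $\gamma^{(3)}$.

For the other terms we choose $\phi$ along $e_0$ and use

$$
\eta_{ij}\otimes\eta_{ij}=\bar\eta_{ij}\otimes\bar\eta_{ij}=-4\,\tau^I\otimes\tau^I,\qquad \eta_{ij}\otimes\bar\eta_{ij}=0,
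$$

$$
\tfrac12(e_ine_j^\dagger-e_jne_i^\dagger)=\tfrac12n_+\eta_{ij}-\tfrac14n_-\theta_{ij}.
$$

The last identity also holds with $e\leftrightarrow e^\dagger$ and $\eta\leftrightarrow\bar\eta$. Set

$$
E_t=n_t\mathcal C_{Ht}-a_ta_b\,{\rm Re}\,\mathcal C_{Htb},\qquad E_b=-n_b\mathcal C_{Hb}-a_ta_b\,{\rm Re}\,\mathcal C_{Htb}.
$$

The values of ${\rm Re}\,{\rm Tr}(\Omega_{ij}Z_{ij})/\phi^2$ are then:

| $Z_{ij}$ | from $\Omega^L$ | from $\Omega^R$ |
|---|---|---|
| $y_im^2y_j$ | $24(n_t^2+n_b^2)\mathcal C^{(3)}_{HQ}-8n_+n_-\mathcal C^{(1)}_{HQ}$ | $4n_+(E_t+E_b)$ |
| $my_imy_j$ | $-24n_tn_b\,\mathcal C^{(3)}_{HQ}$ | $-4(n_bE_t+n_tE_b)$ |
| $my_iy_jm$ | $8n_+n_-\mathcal C^{(1)}_{HQ}$ | $-4n_-(n_t\mathcal C_{Ht}+n_b\mathcal C_{Hb})$ |
| $m^2y_iy_j$ | $12n_+^2\mathcal C^{(3)}_{HQ}-4n_+n_-\mathcal C^{(1)}_{HQ}$ | $8(n_tE_t+n_bE_b)$ |

The two remaining traces in (3.13) are the complex conjugates of the second and fourth. The contribution to $\gamma^{(3)}$ is thus the sum of the rows with weights $\frac32,\frac32,-\frac32,\frac56$.

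### 3.5 The operator $\mathcal O_H$

This operator changes only $U$. Equations (3.5) and (3.8) do not contain $U$, while (3.12) and (3.13) are already of first order in other WCs. There is therefore no mixing through three loops.

At four loops $\sum(k-2)=6$, and a 1PI graph needs at least two Yukawa vertices to connect the scalars to the quarks. A sextic scalar vertex is then contracted with itself. A quintic vertex is either contracted with itself or joined by three lines to a cubic scalar vertex. All these graphs factorise. Only the shift of $U_{ijkl}$ in the renormalisable beta function remains.

That shift is contracted with an invariant symmetric tensor of rank four. The tensor is unique up to normalisation, because $\rho^2$ is the only quartic invariant. The shift thus acts as

$$
\delta\lambda=-\mathcal C_H\,\frac{(\partial_i\partial_i)^2\rho^3}{(\partial_i\partial_i)^2\rho^2}=-\mathcal C_H\frac{288\rho}{48}=-6\rho\,\mathcal C_H .\tag{3.17}
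$$

By (3.3), $\delta b^{(4)}=(60Y_t^4-144\lambda Y_t^2)\,\delta\lambda$ for $Y_b=0$.

### 3.6 Result

Collecting the contributions, with $X_q$ and $J_q$ as in (3.7), we obtain

$$
\boxed{\begin{aligned}
\gamma^{(3)}={}&\sum_{q=t,b}\Big[(20g_s^2-15Y_q^2-9Y_{q'}^2)X_q-3\lambda J_q\\
&\qquad\quad+(3Y_q^2+7\lambda)\left(3Y_q^2\,\mathcal C_{\rm kin}-\tfrac92Y_q\,{\rm Re}\,\mathcal C_{qH}\right)\Big]\\
&-\tfrac{41}6(Y_t^4-Y_b^4)\,\mathcal C^{(1)}_{HQ}+\left[\tfrac{23}2(Y_t^4+Y_b^4)-4Y_t^2Y_b^2\right]\mathcal C^{(3)}_{HQ}\\
&+Y_t^2\left(\tfrac{14}3Y_t^2-\tfrac32Y_b^2\right)\mathcal C_{Ht}-Y_b^2\left(\tfrac{14}3Y_b^2-\tfrac32Y_t^2\right)\mathcal C_{Hb}\\
&-\tfrac{19}6Y_tY_b(Y_t^2+Y_b^2)\,{\rm Re}\,\mathcal C_{Htb}.
\end{aligned}}\tag{3.18}
$$

At four loops, the pure QCD correction and the $\mathcal O_H$ entry (the latter for $Y_b=0$) are

$$
\boxed{\gamma^{(4)}\supset g_s^4\left(\frac{6709}{18}-136\,\zeta_3\right)(X_t+X_b)+18\,Y_t^2\,(5Y_t^2-12\lambda)\,\mathcal C_H .}\tag{3.19}
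$$

Parity gives a check on the flavour algebra. For $Y_t=Y_b=Y$, it maps $\mathcal C^{(3)}_{HQ}=C$ to $\mathcal C_{Ht}=-\mathcal C_{Hb}=-\mathcal C_{Htb}/2=C$. The last three lines of (3.18) give $19Y^4C$ in both cases. Checks on the integrals are given in App. A.5.

## 4 Phenomenology

For $Y_b=0$, Eq. (3.18) reduces to

$$
\begin{aligned}
\gamma^{(3)}={}&Y_t\left(60g_s^2-\tfrac{117}2Y_t^2-\tfrac{63}2\lambda\right){\rm Re}\,\mathcal C_{tH}\\
&-Y_t^2\left(20g_s^2-24Y_t^2-21\lambda\right)\mathcal C_{H\Box}
+Y_t^2\left(10g_s^2-\tfrac{39}4Y_t^2-\tfrac{21}4\lambda\right)\mathcal C_{HD}\\
&+Y_t^2\left(20g_s^2-\tfrac{131}6Y_t^2-3\lambda\right)\mathcal C^{(1)}_{HQ}
-Y_t^2\left(60g_s^2-\tfrac{113}2Y_t^2-9\lambda\right)\mathcal C^{(3)}_{HQ}\\
&-Y_t^2\left(20g_s^2-\tfrac{59}3Y_t^2-3\lambda\right)\mathcal C_{Ht}.
\end{aligned}\tag{4.1}
$$

We insert the couplings at the top mass quoted by Zoller [14]: $g_s=1.1666$, $Y_t=0.9369$ and $\lambda=0.1259$. The table gives each three-loop entry as a percentage of the corresponding two-loop entry.

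| WC | $g_s^2$ term | $Y_t^2$ term | $\lambda$ term | total |
|---|---|---|---|---|
| $\mathcal C_{tH}$, $\mathcal C_{HD}$ | $17.2$ | $-10.8$ | $-0.8$ | $5.6$ |
| $\mathcal C_{H\Box}$ | $17.2$ | $-13.3$ | $-1.7$ | $2.2$ |
| $\mathcal C^{(1)}_{HQ}$ | $17.2$ | $-12.1$ | $-0.2$ | $4.9$ |
| $\mathcal C^{(3)}_{HQ}$ | $17.2$ | $-10.5$ | $-0.2$ | $6.5$ |
| $\mathcal C_{Ht}$ | $17.2$ | $-10.9$ | $-0.2$ | $6.1$ |

Keeping only the QCD term would overestimate the correction by a factor between about $2.6$ and $8$. The four-loop QCD term adds $1.6\%$.

The Yukawa and quartic terms also change the pattern of the mixing. At two loops the six WCs enter through the single combination $X_t$, and by (3.5) no QCD correction changes this. Equation (4.1) does. For example, $X_t$ vanishes along both of the following directions, while $\gamma^{(3)}$ does not:

$$
\begin{aligned}
\mathcal C^{(1)}_{HQ}=\mathcal C_{Ht}:&\qquad\gamma^{(3)}=-\tfrac{13}6Y_t^4\,\mathcal C_{Ht},\\
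\mathcal C_{HD}=2\mathcal C_{H\Box}:&\qquad\gamma^{(3)}=\tfrac32Y_t^2(3Y_t^2+7\lambda)\,\mathcal C_{H\Box}.
\end{aligned}\tag{4.2}
$$

These statements concern $\overline{\rm MS}$ anomalous dimensions. A prediction at the same accuracy also requires matching conditions and matrix elements in that scheme, and we do not attempt a fit.

## 5 Conclusions

We have extended the mixing of class 3, 5 and 7 operators into the Higgs-gluon coupling from two to three loops, for vanishing electroweak gauge couplings. The nine two-loop entries all come from one invariant, ${\rm Tr}(\nabla_im\nabla_im)$, and so share their QCD corrections to all orders. At three loops new invariants appear, built from the second covariant derivative of the quark mass matrix and from the curvature of the class 7 connection. The net corrections lie between $2\%$ and $7\%$ at the top mass. We have also found the four-loop QCD term and the leading mixing of $(H^\dagger H)^3$.

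The full three-loop RGE of $\mathcal C_{HG}$ still requires the electroweak gauge terms and the insertions of four-fermion and field-strength operators.

## A Three-loop integrals

### A.1 Feynman rules in a constant field

We represent an operator by its symbol, which is the Fourier transform of its kernel with the straight Wilson line removed. Symbols multiply with the product $\exp(\frac i2F_{\mu\nu}\overleftarrow\partial_{p_\mu}\overrightarrow\partial_{p_\nu})$. In a trace of two factors this may be replaced by the ordinary product. Define

$$
z=p^2,\qquad \hat p=\gamma_\mu p_\mu,\qquad \sigma=\tfrac i2\gamma_\mu\gamma_\nu F_{\mu\nu}=\sigma_\perp+\sigma_\parallel,\qquad f=\frac{F^2}{3d},
$$

where $\sigma_\perp$ commutes and $\sigma_\parallel$ anticommutes with $\hat p$. Terms of second order in $F$ may be averaged over its $O(d)$ orientations:

$$
\sigma_\perp^2\to3(1-\epsilon)f,\qquad \sigma_\parallel^2\to3f,\qquad \sigma_\perp\sigma_\parallel\to0 .\tag{A.1}
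$$

Schwinger's heat kernel [15] has the expansion

$$
e^{s\mathcal D^2}\mapsto e^{-sz}\left[1-s\sigma+\tfrac{s^2}2\sigma^2-\tfrac{s^2}4F^2+\tfrac{s^3}3(F_{\mu\nu}p_\nu)^2\right]\to e^{-sz}\left[1-s\sigma+s^3zf\right].
$$

For a function $g(z)$ it follows that

$$
g(-\mathcal D^2)\mapsto g+\sigma g'-fzg''',\qquad
\mathcal D\,g(-\mathcal D^2)\mapsto i\hat p\left[g+\sigma_\perp g'-f(zg)'''\right].\tag{A.2}
$$

In particular,

$$
S(p)=\frac{m-i\hat p}{z+m^2}-\frac{m\sigma-i\hat p\sigma_\perp}{(z+m^2)^2}+\frac{6fm(z+im\hat p)}{(z+m^2)^4}.\tag{A.3}
$$

### A.2 The bubble at large momentum

The scalar is colourless, so $\Sigma(p)=\int_kS(k)/[(p-k)^2+\kappa]$. Its counterterm is $(i\hat p/2-m)/\epsilon$. At large $p$, the bubble is the sum of a hard part and two soft parts [16].

**Hard part.** We expand in $m$ and $\kappa$ and use

$$
\int_k\frac{\{1,\;k_\mu\}}{(k^2)^\alpha[(p-k)^2]^\beta}
=\frac{e^{\gamma_E\epsilon}\,\Gamma(\frac d2-\alpha)\Gamma(\frac d2-\beta)\Gamma(\alpha+\beta-\frac d2)}{z^{\alpha+\beta-d/2}\;\Gamma(\alpha)\Gamma(\beta)\Gamma(d-\alpha-\beta)}
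\left\{1,\;\frac{(\frac d2-\alpha)\,p_\mu}{d-\alpha-\beta}\right\}.
$$

Note that $\hat k\sigma_\perp=\frac12\{\hat k,\sigma\}$ is linear in $k$. Define

$$
v=\frac{e^{\gamma_E\epsilon}\Gamma(1-\epsilon)^2\Gamma(1+\epsilon)}{\Gamma(2-2\epsilon)}\,z^{-\epsilon},\qquad \ell=\frac{v-1}\epsilon,\qquad z\ell'=-v .
$$

Then

$$
\begin{aligned}
\frac{\Sigma_{\rm hard}}v={}&i\hat p\left[-\frac1{2\epsilon}+\frac{\sigma_\perp}z\right]
+m\left[\frac1\epsilon+(1-2\epsilon)\left(\frac\sigma{\epsilon z}-\frac{6f}{z^2}\right)\right]\\
&+\frac{im^2\hat p}z\left[1+(1-2\epsilon)\left(\frac{(1+\epsilon)\sigma_\perp}{\epsilon z}-\frac{2(2+\epsilon)f}{z^2}\right)\right]\\
&+\frac{i\kappa\hat p}{\epsilon z}\left[-(1-\epsilon)+(1-2\epsilon)(1+\epsilon)\frac{\sigma_\perp}z\right]+\dots
\end{aligned}\tag{A.4}
$$

The traces in (3.9) have dimension at most six. Higher powers of the masses therefore cannot multiply $F^2$ in a divergence.

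**Soft parts.** These involve three tadpoles,

$$
T=\int_k\frac1{k^2+\kappa}=-\frac\kappa\epsilon+\bar T,\qquad
A=\int_kS_e=-\frac{m^3}\epsilon+\bar A,\qquad
B=\int_k\frac m{(k^2+m^2)^2}=\frac m\epsilon+\bar B .
$$

Here $S_e-i\hat kS_o$ is the part of $S(k)$ that is even in $F$, and the barred quantities are finite.

A soft scalar gives $T\,S(p)$ to the order needed. For a soft quark we expand $1/(p-k)^2$ to third order in $k$. The second-order term averages to $2\epsilon k^2/(dz^2)$. The third-order term, multiplied by $\hat k$, averages to $8\epsilon k^4\hat p/[d(d+2)z^3]$. The moments follow from

$$
k^2S_o=1-mS_e,\qquad \int_kk^2S_e=-m^2A+\tfrac{3d}2fB,\qquad \frac2d\int_k\frac{k^2}{(k^2+m^2)^2}=-\frac{mB}{1-\epsilon}.
$$

Besides terms proportional to $A$, one obtains

$$
B\left[-\frac\sigma z+\frac{3\epsilon f}{z^2}-\frac{im\hat p\sigma_\perp}{(1-\epsilon)z^2}+\frac{6i\epsilon mf\hat p}{(3-\epsilon)z^3}\right].\tag{A.5}
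$$

**Sum.** Adding the counterterm, the subtracted bubble is $\Sigma_0+m\Sigma_1+m^2\Sigma_2+\kappa\Sigma_\kappa+\dots$, plus terms in $\bar T,\bar A,\bar B$ with finite coefficients. Here

$$
\begin{aligned}
\Sigma_0&=i\hat p\left[-\frac\ell2+\frac{\sigma_\perp}zv\right],\\
\Sigma_1&=\ell+\frac\sigma z(\ell-2v)+\frac f{z^2}\left[3-6(1-2\epsilon)v\right],\\
\Sigma_2&=\frac{i\hat p}z\left[v+\frac{\sigma_\perp}z\left(\ell-(1+2\epsilon)v-\frac1{1-\epsilon}\right)+\frac f{z^2}\left(\frac6{3-\epsilon}-2(2+\epsilon)(1-2\epsilon)v\right)\right],\\
\Sigma_\kappa&=\frac{i\hat p}z\left[v-\ell+\frac{\sigma_\perp}z\big(\ell-(1+2\epsilon)v\big)\right].
\end{aligned}\tag{A.6}
$$

All four are finite as $\epsilon\to0$ at fixed $z$.

### A.3 Subtraction of the other subdivergences

We now show that the simple pole of the overall $F^2$ counterterm is obtained by using (A.6) and dropping $\bar T,\bar A,\bar B$.

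Once the bubbles are subtracted, the integrand of the last momentum integral is finite as $\epsilon\to0$. With nonzero masses it is also regular at small $p$. All remaining poles thus come from the $1/z^2$ terms of its large-$p$ expansion. They have the form $\sum_kZ_kO_k$, where the $Z_k$ are pure poles and the $O_k$ are monomials in the masses, $F^2$ and the barred tadpoles. The $P(0)$ terms in (3.9) enter this sum with a factor $\bar T$.

These poles are cancelled by the overall counterterm and by those of the proper subgraphs containing the middle line. Such a subgraph is obtained by opening at most one line in each bubble. Its counterterm is a pure pole times a local operator, whose legs close into tadpoles. In a constant field, the Dirac equation reduces the quark bilinears that occur to $\bar\psi\psi$ and $\bar\psi\sigma\psi$, with coefficients independent of $d$. These contributions are therefore pure poles times monomials in the unsubtracted $T$, $A$ and $F^2B$.

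The monomials are linearly independent. Different lines carry logarithms of independent masses, and $A$ is distinguished from $F^2B$ at $F=0$. The counterterms are thus found uniquely by rewriting $-\sum_kZ_kO_k$ in terms of $T,A,B$. A monomial with a barred factor reaches the overall counterterm only when that factor is replaced by its pole. It then gives a pole of order at least two, as claimed.

One subgraph needs separate treatment. Opening the quark line of both bubbles in $V_\Omega$ gives a one-loop four-quark counterterm proportional to $\gamma_\mu\otimes\gamma_\mu/\epsilon$. Closing its legs produces

$$
\frac1\epsilon\left[d\,A_1A_3+(d-4)\frac{F^2}2B_1B_3\right]=\frac4\epsilon A_1A_3-2A_1A_3-F^2B_1B_3 .
$$

The last two terms do not have pure-pole coefficients. The other counterterms must complete them to the finite products $\bar A_1\bar A_3$ and $F^2\bar B_1\bar B_3$. This changes the overall $F^2$ counterterm only by a multiple of $m_1m_3/\epsilon^2$, so the claim still holds.

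A Dirac Fierz identity is needed to bring this four-quark counterterm to the Warsaw basis only when all four chiralities are equal. In that case closing a quark line in the constant background gives zero in either Fierz form. The associated evanescent operator therefore does not contribute.

### A.4 The poles

For an integrand $f\,I(v)/z^2$, we change variables from $z$ to $v$. The region of large $z$ becomes $0<v<1$, and moving its boundary changes only finite terms. Including the $d$-dependence of the measure and of $f$, the divergence is that of

$$
\frac{F^2}{12\epsilon}\left(1-\frac\epsilon2+O(\epsilon^2)\right)\int_0^1dv\,I(v).\tag{A.7}
$$

If $\int_0^1 I\,dv=c_{-1}/\epsilon+c_0+O(\epsilon)$, the simple-pole coefficient is $t=c_0-c_{-1}/2$. The nontrivial moments are

$$
\int_0^1\ell\,dv=-\frac1{2\epsilon},\qquad\int_0^1\ell v\,dv=-\frac1{6\epsilon},\qquad\int_0^1\ell^2dv=\frac1{3\epsilon^2}.
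$$

Cyclic rearrangements change the integrand by derivatives of finite functions and leave the poles unchanged.

By (A.2),

$$
\Sigma_0=-\tfrac12\mathcal D\,\ell(-\mathcal D^2)+\Xi,\qquad \Xi=i\hat p\left[\frac{\sigma_\perp v}{2z}-\frac{(1-\epsilon^2)fv}{2z^2}\right].
$$

In the product of $\mathcal D^{\pm1}$ with $\Xi$, the derivative term is of order $F^2$. It is a Dirac matrix times an antisymmetrised product of three, and it averages to zero. Hence $\Sigma_0$ commutes with $\mathcal D$ to the order needed, and

$$
K\equiv\mathcal D^{-1}\Sigma_0=-\frac\ell2+\frac{\sigma+\sigma_\perp}{2z}v-\frac{3fv}{z^2}.\tag{A.8}
$$

Expanding the middle line as $\mathcal D^{-1}-m_2\mathcal D^{-2}+m_2^2\mathcal D^{-3}$ now gives (3.10), with the traces listed in the table below. All but one contain just two factors.

For the exception, write $\Sigma_1=\ell(-\mathcal D^2)+\sigma(\ell-v)/z+O(F^2)$. At leading order, conjugation by $\mathcal D$ reverses the sign of $\sigma_\parallel$. The function $I$ for ${\rm Sp}[\mathcal D\Sigma_1\mathcal D^{-1}\Sigma_1]$ is therefore that for ${\rm Sp}[\Sigma_1^2]$, minus $6(\ell-v)^2$.

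Finally, $V_U$ has dimension four, so no mass or tadpole can multiply $F^2$. The subtracted massless bubbles are

$$
\Pi_s=\ell,\qquad
\Pi=\frac{z\ell}2-3(1-\epsilon)f\int_k\frac{k\cdot(k-p)}{k^4(k-p)^4}=\frac{z\ell}2-3(1-\epsilon)(1-2\epsilon)\frac{fv}z .\tag{A.9}
$$

Multiplying the symbols and using (A.1) gives:

| | trace | $I(v)$ | $\int_0^1I\,dv$ | $t$ |
|---|---|---|---|---|
| $t_{00}$ | $K^2$ | $3\ell v+(\frac{15}4-3\epsilon)v^2$ | $-\frac1{2\epsilon}+\frac54$ | $\frac32$ |
| $t_{10}$ | $\Sigma_1K$ | $-\frac32\ell-6\epsilon\ell v+\frac32(3-2\epsilon)v(\ell-2v)$ | $-\frac32$ | $-\frac32$ |
| $t_{11}$ | $\mathcal D\Sigma_1\mathcal D^{-1}\Sigma_1$ | $6\ell-12(1-2\epsilon)\ell v+3(2-\epsilon)(\ell-2v)^2-6(\ell-v)^2$ | $0$ | $0$ |
| $t_{\kappa0}$ | $\Sigma_\kappa\Sigma_0$ | $I_{\kappa0}=-3(1-\epsilon)v\,[\ell-(1+2\epsilon)v]$ | $\frac1{2\epsilon}+\frac12$ | $\frac14$ |
| $t_{20}$ | $\Sigma_2\Sigma_0$ | $I_{\kappa0}+3v+\frac{3\ell}{3-\epsilon}-(2+\epsilon)(1-2\epsilon)\ell v$ | $\frac1{3\epsilon}+\frac43$ | $\frac76$ |
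| $t_U$ | $\Pi\,\Pi_s/z$ | $-3(1-\epsilon)(1-2\epsilon)\ell v$ | $\frac1{2\epsilon}-\frac32$ | $-\frac74$ |

Terms of order $\epsilon$ are omitted in the fourth column. This establishes (3.11).

### A.5 Checks

**Known beta functions.** The same integrals determine three coefficients of the renormalisable theory, none of which was used in this appendix.

- The two-loop vacuum graph is $\frac12\mathcal Y\,{\rm Sp}K$. Here $I=-3v$, so $t=-\frac32$ and $b^{(2)}=\mathcal Y$, in agreement with (3.5).
- The graph with two quark self-energies is $\frac12{\rm Tr}(y_iy_iy_jy_j)\,{\rm Sp}K^2$. It gives the coefficient $-t_{00}=-\frac32$ in (3.8).
- The graph with two quark loops is $-\frac12N_c{\rm Tr}(y_iy_j){\rm Tr}(y_iy_j)\int_p\Pi\,\ell/z$ at order $F^2$. It gives the coefficient $N_ct_U=-\frac74N_c$ in (3.8).

The last two reproduce the published three-loop coefficients $\frac92$ and $\frac72N_c$ in (3.3).

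**Position space.** The traces defining $t_{20}$ and $t_{\kappa0}$ also occur in $\int d^dx\,P(x)^2\,{\rm tr}[S(x)S(-x)]$, which requires no bubble integral. Let $r=x^2/4$ and $\nu=e^{\gamma_E\epsilon}\Gamma(1-\epsilon)r^\epsilon$, and let $\sigma_\perp$ now refer to $\hat x=\gamma_\mu x_\mu$. Dropping the barred tadpoles, the propagators are

$$
P=\frac\nu r+\kappa\frac{\nu-1}\epsilon,\qquad
S\big|_{m^0}=\frac{\hat x}2\left[\frac{(1-\epsilon)\nu}{r^2}-\frac{\sigma_\perp\nu}r\right],
$$

$$
S\big|_{m^2}=-\frac{\hat x}2\left[\frac\nu r+\frac{\sigma_\perp}\epsilon\left(\nu-\frac1{1-\epsilon}\right)+\frac{fr}\epsilon\left(\frac\nu{1+\epsilon}-\frac3{3-\epsilon}\right)\right].
$$

An integrand $f\nu^2\tilde I(\nu)/r^2$ has the poles of $\frac{F^2}{12\epsilon}(1+\frac32\epsilon)\int_0^1\tilde I\,d\nu$. The two integrals are $\frac1{3\epsilon}+\frac23$ and $\frac1{2\epsilon}-\frac12$. They give $t_{20}=\frac76$ and $t_{\kappa0}=\frac14$, as above.
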